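# Snap-through thresholds and suppression of chaos in a strain-stiffening dielectric elastomer balloon

Claude

*Autonomous unpublished manuscript*

**Abstract**

Strain-stiffening is thought to protect dielectric elastomer devices against snap-through and chaos. Alibakhshi, Chen and Destrade [J. Elast. 2023, 153, 533] reached this conclusion for a balloon made of an Anssari-Benam–Bucchi material, from numerical solutions at three values of the number $N$ of chain segments. Here we prove a quantitative version of it. We show that static and dynamic snap-through are each governed by one critical value of $N$. For integer $N$, they are absent under all loads exactly when $N\le3$. We then add a viscous damping $c$ and a small AC voltage of size $\epsilon$. Above the static critical value of $N$, chaos can occur with $\epsilon$ of order $c$. The main result is that below this value an exponentially small damping, $c\ge\exp(-\epsilon^{-a})$ with any $a<1/2$, removes chaos altogether. For every frequency and waveform, all motions in a prescribed energy range then converge to periodic motions. Early stiffening thus raises the amplitude needed for chaos from at most order $c$ to at least $[\ln(1/c)]^{-2-o(1)}$.

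## 1 Introduction

Dielectric elastomers (DEs) are soft materials that undergo large strains under voltage. Balloons made of them serve as pumps and actuators, for which sudden jumps and irregular vibrations are usually unwanted.

The dynamics of these balloons has been studied extensively. Zhu et al. [1] computed the resonances of a neo-Hookean balloon. Chen et al. [2] simulated snap-through under combined DC and AC voltages. Sharma et al. [3] obtained the critical step voltage from an energy balance. Lv et al. [4] included stiffening and damping, and Alibakhshi and Heidari [5] reported that the Gent-Gent model can suppress chaos. For flat membranes, Zhao et al. [6] showed that stiffening can remove the pull-in instability, while Zou et al. [7] and Alibakhshi et al. [8] located chaotic regimes with Lyapunov exponents.

Our starting point is the work of Alibakhshi, Chen and Destrade [9], who adopted the model of Anssari-Benam and Bucchi [10]. Comparing $N=4,15,30$, they found that early stiffening improves stability and makes chaos less likely. However, sample trajectories cannot exclude chaos, nor measure how much protection stiffening gives.

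Some related results are known for general oscillators. Morozov and Shil'nikov [11] analysed resonances when the forcing and dissipation have the same order. Broer and Roussarie [12] confined chaos to exponentially thin parameter sets near a bifurcation of analytic maps. Simó and Vieiro [13] described how resonances disappear as weak dissipation is added to an area-preserving map. To our knowledge, the convergence of *all* motions under exponentially small damping has not been proved before.

In this paper we prove it, with no non-degeneracy assumption on the resonances. We borrow exponential averaging from Neishtadt [14], the use of Dirichlet's theorem from Lochak [15], and a change of variables from de Oliveira and Hale [16]. We combine them with a version of Bendixson's criterion that tolerates small errors of direction.

Section 2 sets out the model. Section 3 establishes the critical values of $N$. Section 4 treats the AC response and contains the main result, Theorem 4. Section 5 lists the conclusions and their limits.

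## 2 Mechanical modelling

We consider a thin, incompressible, ideal dielectric balloon that remains spherical, with circumferential stretch $\lambda$. We use the dimensionless time $\tau$, voltage $V$ and inflation pressure $P\ge0$ of [9], without overbars. In units of the shear modulus, the strain energy is

$$w=\frac{N-1}{3N-1}\left[\frac{I_1-3}{2}-3N\ln\frac{3N-I_1}{3N-3}\right],\qquad I_1=2\lambda^2+\lambda^{-4}. \tag{1}$$

We allow any real $N>1$. The condition $I_1<3N$ confines $\lambda$ to a bounded interval, whose upper end we call $\lambda_m$.

With a linear viscous damping $c\ge0$, the equation of motion is

$$\ddot\lambda+c\dot\lambda+2\lambda^3\left[S(\lambda)-V(\tau)^2\right]=0,\qquad S=\frac{w'}{2\lambda^3}-\frac{P}{2\lambda}. \tag{2}$$

For $c=0$ this is Eq. (11) of [9]. We write $S_N$ when the dependence on $N$ matters. A direct calculation gives $S_N=S_\infty+B_N$, where

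$$S_\infty=\lambda^{-2}-\lambda^{-8}-\frac{P}{2\lambda},\qquad B_N=\frac{2N}{3N-1}\,\frac{(2-3\lambda^{-2}+\lambda^{-6})(1-\lambda^{-6})}{3N-I_1}. \tag{3}$$

Under a voltage $V_{DC}$, the equilibria are the roots of $S=V_{DC}^2$. They lie in $\lambda\ge1$, because $S<0$ for $\lambda<1$. The energy is $\frac12\dot\lambda^2+U$, where $U'=2\lambda^3(S-V_{DC}^2)$ and $\min U=0$. The potential $U$ tends to infinity at both ends of the admissible interval.

We call the balloon *monostable* if there is one root and it is simple, and *multistable* if there are several roots, all simple.

## 3 Stability analysis

### 3.1 Static snap-through instability

Static snap-through occurs when $S'<0$ somewhere in $(1,\lambda_m)$. The critical stretch is $\lambda_c=\inf\{\lambda>1:S'<0\}$, and the critical voltage is given by $(V_c^S)^2=S(\lambda_c)$.

For $\lambda>1$, the invariant $I_1$ and the two brackets in the numerator of $B_N$ are positive and increasing. Also, $2N/(3N-1)$ decreases with $N$. Hence

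$$B_N\ \text{and}\ B_N'\ \text{are positive and decrease strictly to }0\text{ as }N\text{ increases}. \tag{4}$$

We first show that $S'>0$ when $N=3$ and $P=0$. We have $S'(1)=6$ and, with $x=\lambda^2\in(1,9/2)$,

$$\frac{d\ln S}{dx}=\frac{36(1-x^{-3})}{(9-I_1)(27-I_1)}-\frac{x^3-4}{x(x^3-1)} .$$

This is positive for $x^3\le4$. For $x^3>4$ it has the sign of

$$\frac{36(x^3-1)^2}{x^2(x^3-4)}-(9-I_1)(27-I_1)=108x-4x^2-243+\left[\frac{108}{x^2}-\frac4x-\frac1{x^4}\right]+\frac{324}{x^2(x^3-4)} .$$

The square bracket is convex and the last term is log-convex. Using their tangents at $x=2$, and putting $v=x-2$, we obtain the lower bound

$$-18.0625+66.125\,v-4v^2+20.25\,e^{-4v}.$$

The minimum of $66.125\,v+20.25\,e^{-4v}$ is $16.53125\,[1+\ln(81/66.125)]>19.5$, so the bound is positive for $|v|\le1/2$. It is also positive for $1/2\le v\le5/2$, where $66.125\,v-4v^2>28$. Thus $S'>0$. By (3) and (4), the same holds for all $N\le3$ and $P\ge0$.

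Now let $0\le P<P_0=12/7^{7/6}\approx1.24$, a range that covers all the pressures used in [9]. Since $2\lambda^2S_\infty'=P-4\lambda^{-1}+16\lambda^{-7}$, the derivative $S_\infty'$ first vanishes at some $\lambda_*<7^{1/6}$, and changes sign there. At that point $S_\infty=7\lambda_*^{-8}-\lambda_*^{-2}>0$.

By (4), the values of $N$ giving snap-through therefore form an open half-line $N>N_S$, and $S'>0$ throughout when $N<N_S$. Moreover $N_S>3$, because $S_3'>0$ and $S_N'$ is large wherever $3N-I_1$ is small, locally uniformly in $N$.

For $N>N_S$ we have $\lambda_c>\lambda_*$ and $S(\lambda_c)>0$. As $S$ is analytic, every value slightly below $S(\lambda_c)$ is taken at least three times, at simple roots. Finally, if $N'>N$, then $\lambda_c(N')\le\lambda_c(N)$, so that

$$S_{N'}(\lambda_c(N'))<S_N(\lambda_c(N'))\le S_N(\lambda_c(N)).$$

We have proved the following.

**Theorem 1.** *For $N\le3$ the balloon is monostable at every pressure and voltage. For $0\le P<P_0$, there is $N_S(P)>3$ such that static snap-through occurs exactly when $N>N_S$. If $N<N_S$, the balloon is monostable at every voltage. If $N>N_S$, it is multistable at voltages just below $V_c^S$, and $V_c^S$ decreases strictly with $N$.*

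### 3.2 Dynamic snap-through instability

Let $c=0$ and $0\le P<P_0$. The pressure alone inflates the balloon to the first zero $\lambda_p$ of $S$. By Section 3.1, $\lambda_p<\lambda_*$, and $\lambda_p$ is non-decreasing in $N$.

We apply a step voltage and use the energy balance of Sharma et al. [3]. The maximum overshoot is the first root of $\tilde S(\lambda)=V_{DC}^2$, where

$$\tilde S(\lambda)=\frac1{\lambda^4-\lambda_p^4}\int_{\lambda_p}^{\lambda}4\xi^3S(\xi)\,d\xi .$$

Dynamic snap-through is a jump of that root as $V_{DC}$ increases. It occurs exactly when $\tilde S'<0$ somewhere, that is, when $S<\tilde S$ somewhere. Integration by parts gives $(\lambda^4-\lambda_p^4)(S-\tilde S)=Q_N(\lambda,\lambda_p)$, with

$$Q_N(\lambda,x)=\int_x^\lambda(\xi^4-x^4)S_N'(\xi)\,d\xi .$$

Suppose that $Q_N(\lambda,\lambda_p(N))<0$, which forces $\lambda>\lambda_*$, and let $N'>N$. If $S_{N'}(\lambda)<0$, then $S_{N'}=0<\tilde S_{N'}$ at the first zero of $S_{N'}$ beyond $\lambda_p(N')$. Otherwise

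$$\partial_xQ_{N'}=-4x^3[S_{N'}(\lambda)-S_{N'}(x)]\le0\qquad\text{for }\lambda_p(N)\le x\le\lambda_p(N'),$$

and (4) gives $Q_{N'}(\lambda,\lambda_p(N'))<Q_N(\lambda,\lambda_p(N))<0$. In both cases snap-through persists at $N'$.

For $P>0$ it does occur at large $N$, because $S_\infty<0$ at large stretches. For $P=0$ it occurs already at $N=4$, since at $\lambda^2=3$

$$S=\frac3{11}\cdot\frac{269}{53}\cdot\frac{26}{81}<0.445,\qquad \tilde S=\frac3{44}\left[\frac{14}9+12\ln\frac{81}{53}\right]>0.453 .$$

At $N=N_S$ we have $Q_N>0$ for $\lambda>\lambda_p$. This remains true for nearby $N$, because $S_N'>0$ near $\lambda_p$ and near $\lambda_m$. We conclude as follows.

**Theorem 2.** *For $0\le P<P_0$, there is a finite $N_D(P)>N_S(P)$ such that dynamic snap-through occurs exactly when $N>N_D$. Moreover, $3<N_S(0)<N_D(0)<4$.*

This corrects the entry for $N=4$, $P=0$ in Table 1 of [9], which reports no dynamic instability.

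## 4 Nonlinear vibrations

### 4.1 AC response of a multistable balloon

Let the balloon be multistable at $V_{DC}>0$, and take $V=V_{DC}+V_{AC}\sin\Omega\tau$ and $c=\gamma V_{AC}$. The first local maximum $\lambda_s$ of $U$ is a saddle of the free system. It has a homoclinic motion $\lambda_h(\tau)<\lambda_s$, which we take to be even in $\tau$. The Melnikov function is

$$\int_{-\infty}^\infty\dot\lambda_h\left[4V_{DC}\lambda_h^3\sin\Omega(\tau+\tau_0)-\gamma\dot\lambda_h\right]d\tau=V_{DC}\,\Omega\,\Phi(\Omega)\cos\Omega\tau_0-\gamma A,$$

where $A=\int\dot\lambda_h^2\,d\tau$ and $\Phi(\Omega)=\int(\lambda_s^4-\lambda_h^4)\cos\Omega\tau\,d\tau$. The function $\Phi$ is analytic, since its integrand decays exponentially, and $\Phi(0)>0$. Its zeros are therefore isolated.

We use the classical Melnikov and Smale–Birkhoff theorems [17, Theorems 4.5.3 and 5.3.5]. A simple zero in $\tau_0$ gives a transverse homoclinic point for small $V_{AC}$, and hence a Smale horseshoe for an iterate of the period map. Here the zeros are simple, uniformly for $0\le\gamma\le\gamma_0=V_{DC}\Omega|\Phi(\Omega)|/(2A)$.

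**Theorem 3.** *For every $\Omega$ outside a discrete set, a multistable balloon has a horseshoe near its homoclinic loop whenever $V_{AC}>0$ is small enough and $0\le c\le\gamma_0V_{AC}$.*

### 4.2 AC response of a monostable balloon

A monostable balloon also has saddle motions, created by its resonances, so the absence of a static saddle does not by itself exclude chaos.

**Theorem 4.** *Let the balloon be monostable at $V_{DC}$. Fix a period $T$, an energy $E_0$, and $0<a<1/2$. There is $\epsilon_0>0$ with the following property. Suppose that $V$ is piecewise continuous and $T$-periodic, and that*

$$|V(\tau)^2-V_{DC}^2|\le\epsilon\le\epsilon_0,\qquad \exp(-\epsilon^{-a})\le c\le1 .$$

*Then every motion with initial energy at most $E_0$ converges, in stretch and velocity, to a motion of period $qT$ for some integer $q\ge1$.*

In particular, there is no horseshoe, strange attractor or quasi-periodic attractor in that energy range.

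The proof occupies the rest of this section. For $c$ in a fixed interval $[c_0,1]$ the statement is standard, because the equilibrium is then a uniformly attracting hyperbolic sink. We may thus assume that both $\epsilon$ and $c$ are small.

*Action and angle.* Let $2\pi J$ be the area enclosed by a free oscillation, and let $\theta$ be its phase, measured from the maximum stretch. The variables $z=\sqrt{2J}(\cos\theta,\sin\theta)$ are area-preserving and analytic. This includes the equilibrium, by the convergence of the Birkhoff normal form in one degree of freedom [18].

The energy is a function $h(J)$, and the free frequency is $\omega=h'$. Limiting chain extensibility gives $2\pi J\le2\lambda_m\sqrt{2h}$, so that $\omega$ is unbounded.

Write $z^\perp=(-z_2,z_1)$, $X_f=(\nabla f)^\perp$ and $Z=z/2$. The fields $\dot\lambda\,\partial_{\dot\lambda}$ and $Z$ both have unit divergence, so their difference is Hamiltonian. Equation (2) becomes

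$$\dot z=\omega(J)z^\perp+X_f(z,\tau)-cZ. \tag{5}$$

On a fixed complex neighbourhood of any given disc, $f$ is holomorphic and $|f|\le C(\epsilon+c)$.

*Stretched coordinates.* To treat thin annuli and the centre together, we choose a scale $0<r\le1$ and set

$$z=\zeta\sqrt{\frac{r\ln(1+s)}{s}},\qquad s=\zeta_1^2+\zeta_2^2,\qquad J=\frac r2\ln(1+s).$$

Rotations are unchanged. The area element is $r\varrho\,d\zeta_1d\zeta_2$ with $\varrho=1/(1+s)$, and

$$X_f=\frac{1+s}{r}(\nabla_\zeta f)^\perp,\qquad Z=\frac{(1+s)\ln(1+s)}{2s}\,\zeta .$$

Let $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$, and let $L$ be a closed interval in a fixed bounded range of actions. We denote by $\mathcal D_\sigma(L)$ the union of the complex balls $|\zeta-\xi|<\sigma\langle\xi\rangle$, over real $\xi$ with $J(\xi)\in L$.

On such a ball, $1+s$ and $\ln(1+s)/s$ vary by factors $1+O(\sigma)$. The same holds for the factor in the inverse map $\zeta=z\sqrt{(e^{2J/r}-1)/(2J)}$ when $J$ varies by $\sigma r$. Hence, up to a constant factor in $\sigma$, the ball is the set

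$$|J-J(\xi)|<\sigma r,\qquad |z-z(\xi)|<\sigma\sqrt{r+J(\xi)}. \tag{6}$$

We fix a small $\sigma_0$ such that (5) is holomorphic on $\mathcal D_{\sigma_0}$ for all $r$ and $L$.

We use the norms $\|f\|_\sigma=\sup|f|$ for functions and $\|Y\|_\sigma=\sup|Y|/\langle\zeta\rangle$ for vector fields, taken over $\mathcal D_\sigma$ and all times. The constants $C$ below do not depend on $\epsilon$, $c$, $r$, $L$, the resonance or the waveform. We have $\|Z\|_\sigma\le C/r$, and Cauchy's estimates give, on $\mathcal D_{\sigma-d}$,

$$|DY|\le\frac Cd\|Y\|_\sigma,\qquad \|[G,Y]\|\le\frac Cd\|G\|_\sigma\|Y\|_\sigma,\qquad \|X_f\|\le\frac{C}{rd}\|f\|_\sigma, \tag{7}$$

where $[G,Y]=DY\,G-DG\,Y$.

*Changes of variables.* We call a field *$g$-damped* if it equals $X_K-gZ$ for a single-valued function $K$. Let $G=X_\chi$ be periodic in time, and let $\phi^v$ be its flow at frozen time. The change of variables $\phi^1$ transforms a field $Y$ into

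$$Y+\int_0^1(\phi^v)^*\big([G,Y]-\dot G\big)\,dv, \tag{8}$$

where $\dot G$ is the partial time derivative. If $Y$ is $g$-damped, then $[G,Y]=-X_{Y\cdot\nabla\chi+g\chi}$, so (8) is $g$-damped too. If $\|G\|_\sigma\le d/C$, then $\phi^v$ maps $\mathcal D_{\sigma-2d}$ into $\mathcal D_{\sigma-d}$, and the pull-back at most doubles norms.

### 4.3 Motion near a resonance

For integers $p$ and $q\ge1$, we define the detuning $\Delta(J)=qT\omega(J)-2\pi p$. The *limit interval* of a bounded motion is $[\liminf J,\limsup J]$, as $\tau\to\infty$.

**Lemma.** *Fix $\sigma\le\sigma_0$. Consider systems of the form (5) on $\mathcal D_\sigma(L)$, with $|\omega'|\le C$. Suppose that, as a parameter $\eta$ tends to zero,*

$$qr=o(\eta),\qquad \frac{q(\|f\|_\sigma+c)}{r}=o(\eta),\qquad \ln\frac1c=o\!\left(\frac1\eta\right). \tag{9}$$

*Then the following hold for small $\eta$.*

*(a) If $|\Delta(J_0)|=\eta$, $J_0\ge2r$ and $[J_0-r,J_0+r]\subset L$, no motion passes from $J_0-r$ to $J_0+r$.*

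*(b) If $L$ is the limit interval of a motion, and $|\Delta|\le\eta/2$ at some point of $L$, the motion converges to a $qT$-periodic motion.*

*Proof.* **Step 1: averaging.** We work over any subinterval of $L$ on which $|\Delta|\le2\eta$. We use the time $t=\tau/(qT)$ and a frame rotating through the angle $2\pi pt$. The resulting field $Y$ is $1$-periodic and $g$-damped, with $g=qTc$. By (7) and (9), on $\mathcal D_{3\sigma/4}$,

$$\|Y-\Delta\,\zeta^\perp\|=o(\eta),\qquad\|Y\|\le3\eta .$$

Write $Y=X+W$, where $X$ is the time average. Then $W$ is Hamiltonian and $\|W\|=o(\eta)$. With $G=\int_0^tW\,dt$, the field (8) equals

$$X+\int_0^1(\phi^v)^*[G,X+vW]\,dv .$$

After shrinking the domain by $2d$, the integral has norm at most $C\eta\|W\|/d$. We take $d$ to be a large fixed multiple of $\eta$, so that this is at most $\|W\|/4$. The average then changes by at most $\|W\|/4$, and the oscillating part is at least halved.

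We repeat the step $\lfloor\sigma/(8d)\rfloor$ times. The total change of variables is $o(\eta)$-close to the identity. On $\mathcal D_{\sigma/2}$ it yields a field $Y=X+W$, where $X$ is autonomous and $g$-damped, and

$$\|X-\Delta\,\zeta^\perp\|=o(\eta),\qquad \|W\|\le\delta:=e^{-1/(C\eta)}. \tag{10}$$

The last condition in (9) gives $\delta=o(g)$.

**Step 2: proof of (a).** On $[J_0-r,J_0+r]$ we have $\Delta=\pm\eta+o(\eta)$, so Step 1 applies. Put $j=J/r$ and $j_0=J_0/r$. For $j\ge1/2$, the norm of a field is comparable to the size of its $\theta$ and $j$ components. Those of $X$ are $\partial_j\mathcal K$ and $-\partial_\theta\mathcal K-gj$, for a single-valued $\mathcal K$.

By (9), $gj=o(\eta)$. Hence (10) gives $\partial_j\mathcal K=\pm\eta+o(\eta)$ and $\partial_\theta\mathcal K=o(\eta)$. So $\pm\mathcal K$ is larger everywhere on the circle $j=j_0+\frac12$ than anywhere on $j=j_0-\frac12$. But along every motion between these circles,

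$$\pm\frac{d\mathcal K}{dt}=-gj\,|\partial_j\mathcal K|+O(\eta\delta)<0 .$$

The change of variables alters $j$ by $o(1)$, and (a) follows.

**Step 3: reduction for (b).** Suppose that $|\Delta|\ge2\eta$ at some point of $L$. Between that point and the one where $|\Delta|\le\eta/2$, there is a $J_0$ with $|\Delta(J_0)|=\eta$. Its distance from both is at least $\eta/(Cq)$, which is much larger than $r$. The motion would then cross $[J_0-r,J_0+r]$ upwards infinitely often, contrary to (a). Thus Step 1 applies over all of $L$.

For each $y\in\mathcal D_{\sigma/3}$, we seek a $1$-periodic function $u(y,t)$ of zero mean such that

$$\partial_tu=Y(y+u,t)-\tilde X(y),\qquad \tilde X(y)=\int_0^1Y(y+u,t)\,dt .$$

Integration in $t$ turns this into a contraction on $|u|\le\sigma\langle y\rangle/20$, because $|DY|\le C\eta$. The first iterate from $u=0$ is a primitive of $W$. The solution is therefore holomorphic in $y$, with $\|u\|+\|\tilde X-X\|\le C\delta$. By (7), the derivatives of $u$ and $\tilde X-X$ are $O(\delta)$ on $\mathcal D_{\sigma/4}$.

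The substitution $\zeta=y+u(y,t)$ gives the exact equation

$$\frac{dy}{dt}=(1+D_yu)^{-1}\tilde X(y). \tag{11}$$

The zeros of $\tilde X$ correspond to $qT$-periodic motions. Every other trajectory makes an angle at most $C\delta$ with $\tilde X$, however slowly it moves. The motion under study eventually stays in a compact subset of $\mathcal D_{\sigma/8}$.

**Step 4: a Bendixson argument.** Let $\Gamma$ be a simple closed, piecewise smooth curve in the real part of $\mathcal D_{\sigma/8}$, and let $\mathcal A$ be the integral of $\varrho$ over its whole interior. Suppose that a field $F$ satisfies $|F|/\langle y\rangle+|DF|\le m$ on $\mathcal D_{\sigma/4}$. We claim that

$$|\text{flux of }\varrho F\text{ through }\Gamma|+|\text{circulation of }\varrho F\text{ along }\Gamma|\le Cm\mathcal A. \tag{12}$$

If the interior of $\Gamma$ lies in $\mathcal D_{\sigma/4}$, this follows from Green's theorem, because $|D(\varrho F)|\le Cm\varrho$.

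Otherwise the real part of $\mathcal D_{\sigma/4}$ has a hole, which $\Gamma$ surrounds. The hole of $\mathcal D_{\sigma/8}$ then has radius at least $\sigma/10$, so that $\mathcal A\ge1/C$. We apply Green's theorem between $\Gamma$ and the rim of this hole. The rim contributes at most $2\pi m$ to each integral, and (12) holds again.

Since $X$ is $g$-damped, the outward flux of $\varrho X$ is exactly $-g\mathcal A$. By (12), the flux of $\varrho\tilde X$ has modulus at least $(g-C\delta)\mathcal A$, and its circulation has modulus at most $C\mathcal A$.

If the oriented tangent of $\Gamma$ made an angle $O(\delta)$ with $\tilde X$ everywhere, the flux would be at most $C\delta$ times the circulation. This would give $g\le C\delta$, which is false. So no such curve exists.

**Step 5: convergence.** Let $y_*$ be a limit point of the motion, and suppose that $\tilde X(y_*)\ne0$. Take a ball about $y_*$ in which the direction of $\tilde X$ varies by less than $\delta$, and fix a short time $t_0$. Choose $t_1$ and $t_2>t_1+t_0$ with $y(t_1)$ and $y(t_2)$ close enough to $y_*$. The straight segment from $y(t_2)$ to $y(t_1+t_0)$ then makes an angle $O(\delta)$ with $\tilde X$.

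This segment closes the arc $y([t_1+t_0,t_2])$. The closed curve is locally injective, so it contains a simple loop, which contradicts Step 4. Hence every limit point is a zero of $\tilde X$.

The limit set is connected, so the motion converges if $y_*$ is an isolated zero. Suppose that it is not isolated. We have

$$\operatorname{tr}D\tilde X(y_*)=\varrho^{-1}\operatorname{div}(\varrho\tilde X)(y_*)=-g+O(\delta)\neq0 .$$

So one component $n$ of $\tilde X$ has non-zero gradient, and $n=0$ is an analytic arc. The other component has non-isolated zeros on this arc, and so vanishes along it. Thus $\tilde X=nF$ locally, with $F$ analytic.

At $y_*$ we have $D\tilde X=F\otimes\nabla n$, whence $|F||\nabla n|\le C$ and $F\cdot\nabla n=-g+O(\delta)$. Near $y_*$, Eq. (11) now gives

$$\frac{d|n|}{dt}\le-\frac g2|n|,\qquad \left|\frac{dy}{dt}\right|\le2|F||n| .$$

A trajectory that comes close enough to $y_*$ therefore stays nearby, has finite remaining length, and converges. ∎

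### 4.4 Motion over the whole energy range

We now complete the proof of Theorem 4. Let $\nu=\max(\epsilon,c)$ and $b=(1/2-a)/3$, and set

$$r=\sqrt\nu,\qquad \eta=\begin{cases}\nu^{1/5}&\text{if }c>\epsilon^2,\\ \epsilon^{1/2-2b}&\text{if }c\le\epsilon^2.\end{cases}$$

In the first case $c\ge\nu^2$. In the second, $\ln(1/c)\le\epsilon^{-a}=\epsilon^b/\eta$. So the last condition in (9) always holds. For the system (5), the first two hold whenever $q\sqrt\nu=o(\eta)$.

*Confinement.* Since $\omega$ is unbounded, there are fixed actions $J_2>J_1>h^{-1}(E_0)+1$ and an integer $p$ such that $T\omega(J_1)=2\pi p$ and $T\omega(J_2)=2\pi p+1$. Between them lies a $J_0$ where the detuning for $q=1$ equals $\eta$. By part (a) of the Lemma, all the motions considered stay in $J\le J_2+1$. Let $L$ be the limit interval of one of them.

*The case $c>\epsilon^2$.* At any point of $L$, Dirichlet's approximation theorem gives $q\le\lceil4\pi/\eta\rceil$ and $p$ with $|\Delta|\le\eta/2$. Then $q\sqrt\nu\le C\nu^{3/10}=o(\eta)$, and part (b) applies.

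*The case $c\le\epsilon^2$.* Put $k_0=\epsilon^{-b}$, so that $k_0r=o(\eta)$. If $|\Delta|\le\eta/2$ somewhere on $L$, for some $p$ and some $q\le k_0$, part (b) applies again. Otherwise, by (6),

$$|1-e^{-ik\omega T}|\ge\eta/C\quad\text{on }\mathcal D_{\sigma_0}(L),\qquad 0<|k|\le k_0. \tag{13}$$

We use (13) to reduce the perturbation to size $\epsilon^2$ in a fixed number of steps. Each step shrinks $\sigma$ by a fixed amount, and the total loss is $\sigma_0/2$.

Suppose that the field is $Y=Y_0+X_{h_1+f}-cZ$, where $Y_0=\omega\zeta^\perp$, $h_1$ depends on $J$ only, and $\|h_1\|+\|f\|\le C\epsilon$. Initially $h_1=0$. By (7), $\|Y-Y_0\|\le C\sqrt\epsilon$.

Expand $f=\sum f_k$, where a rotation by $\theta$ multiplies $f_k$ by $e^{ik\theta}$. Rotations through a small imaginary angle give $\|f_k\|\le e^{-|k|/C}\|f\|$ on a smaller domain. Let $\bar f(J)$ be the time average of $f_0$, and define

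$$\hat f=\sum_{|k|\le k_0}f_k-\bar f,\qquad \chi=\int_0^\tau(f_0-\bar f)\,d\tau+\sum_{0<|k|\le k_0}\frac{\int_0^Te^{-ik\omega v}f_k(\zeta,\tau-v)\,dv}{1-e^{-ik\omega T}} .$$

Then $\chi$ is $T$-periodic and solves $\partial_\tau\chi+Y_0\cdot\nabla\chi=\hat f$. By (13) and (7), $\|\chi\|\le C\|f\|/\eta$ and $\|X_\chi\|\le C\epsilon^{2b}$.

The transformation (8) with $G=X_\chi$ replaces $h_1$ by $h_1+\bar f$, and $f$ by

$$\sum_{|k|>k_0}f_k+\int_0^1\Big\{\hat f-\hat f\circ\phi^v-\big[(Y-Y_0)\cdot\nabla\chi+c\chi\big]\circ\phi^v\Big\}\,dv .$$

This has norm at most

$$C\left(e^{-k_0/C}+\epsilon^{2b}+\sqrt\epsilon/\eta\right)\|f\|\le C\epsilon^{2b}\|f\|.$$

After $\lceil1/(2b)\rceil+1$ steps, we reach a system of the form (5) with $\|f\|\le\epsilon^2$. Its frequency $\omega+h_1'$ has a bounded derivative, because Cauchy's estimate gives $|h_1''|\le C\epsilon/r^2=C$.

The change of variables is $T$-periodic and $o(1)$-close to the identity. The motion therefore has a new limit interval $L'$ with $\mathcal D_{\sigma_0/4}(L')\subset\mathcal D_{\sigma_0/2}(L)$. We now pass to the finer scale $r'=\epsilon$. By (6), the new system obeys the same bounds on the domain $\mathcal D_{\sigma'}(L')$ of that scale, for a fixed $\sigma'>0$.

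Dirichlet's theorem, applied to the new frequency at a point of $L'$, gives $q\le\lceil4\pi/\eta\rceil$ with $|\Delta|\le\eta/2$. Then

$$qr'+\frac{q(\|f\|+c)}{r'}\le\frac{C\epsilon}{\eta}=C\epsilon^{4b}\eta=o(\eta).$$

Part (b) of the Lemma applies, and Theorem 4 is proved. ∎

We can now compare soft and stiff balloons under a sinusoidal voltage. Let $V_{ch}(c)$ be the infimum of the amplitudes $V_{AC}$ that produce a horseshoe with energy below $E_0$. In Theorem 4 we may take $\epsilon=CV_{AC}$ and, given $k>2$, any $a\in(1/k,1/2)$. Theorems 1, 3 and 4 then give the following.

**Corollary.** *Let $0\le P<P_0$ and $k>2$.*

*(i) If $N<N_S(P)$, then for every $V_{DC}$, $\Omega$ and $E_0$, we have $V_{ch}(c)\ge[\ln(1/c)]^{-k}$ for all small $c$. For $N\le3$ this holds at every pressure.*

*(ii) If $N>N_S(P)$, then for $V_{DC}$ just below $V_c^S$, $\Omega$ outside a discrete set and $E_0>U(\lambda_s)$, we have $V_{ch}(c)\le c/\gamma_0$ for all small $c$.*

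## 5 Conclusion

We studied the stability and forced vibrations of a strain-stiffening DE balloon by analytical means, and obtained three results.

1. Static and dynamic snap-through each set in at a single critical value of $N$, the dynamic one being the larger. Neither occurs for $N\le3$, and both occur at zero pressure for $N\ge4$.
2. In a monostable balloon, an exponentially small damping makes every motion in a given energy range asymptotically periodic, whatever the frequency and waveform.
3. Lowering $N$ through $N_S$ therefore changes the order of magnitude of the chaos threshold, from at most a multiple of $c$ to at least $[\ln(1/c)]^{-2-o(1)}$.

The proof of Theorem 4 uses only an analytic, non-degenerate single well of bounded width, so it also covers monostable Gent balloons. The constant $\epsilon_0$ is not explicit and depends on the energy range, and we have not proved that the exponent $1/2$ is optimal. The theorem does not exclude chaos at $c=0$ or at large AC amplitude, and so it is compatible with the undamped chaotic example for $N=4$ in [9]. Non-spherical deformations and electrical breakdown were not considered.
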